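\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\dS}{\mathbb{S}^n_1}
\newcommand{\G}{{\bf g}}
\newcommand{\h}{{\bf h}}
\newcommand{\uu}{\vec{\boldsymbol u}}
\newcommand{\vv}{\vec{\boldsymbol v}}
\newcommand{\oi}[1]{\left]#1\right[}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Causal structures of closed cosmologies: an elementary classification
and the rigidity of de Sitter spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

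\begin{abstract}
\noindent
Garc\'{\i}a-Parrado and S\'anchez ({\em Class. Quantum Grav.} {\bf 22} 4589--4619)
sorted the spatially closed generalized Robertson--Walker spacetimes into four
types up to isocausality. They proved that three of the types are stable, and
that de Sitter spacetime, which belongs to the fourth, is not. We give a short
proof of these results, in which the only obstruction used is that a causal
mapping cannot deprive two events of a common future or past. Concretely:
(i) the four types are told apart by the existence of pairs of events with
disjoint futures or pasts, (ii) in de Sitter spacetime these pairs determine the
antipodal map and the causal order, so every spacetime isocausal to it is
conformal to it, and instability follows, and (iii) the same pairs show that the
model of the fourth type must keep the metric of the fibre, which cannot always
be replaced by a round one.
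\end{abstract}

\section{Introduction}

The light cones of two spacetimes can be compared either by asking a
diffeomorphism to match them exactly, which is conformal equivalence, or by
asking it only to carry one family of cones into the other. The second option
leads to the {\em causal mappings} of Garc\'{\i}a-Parrado and Senovilla
\cite{CAUSAL}. Two spacetimes are {\em isocausal}, or have the same {\em causal
structure}, if there are causal mappings between them in both directions. Such
mappings are often easy to write down. It is harder to prove that none exists,
since all diffeomorphisms must be excluded at once.

In \cite{GS}, Garc\'{\i}a-Parrado and S\'anchez determined the causal structures
of spatially closed generalized Robertson--Walker (GRW) spacetimes and studied
their stability. Their result, which we regard as the main one of that paper, has
two parts: a classification into four ordered types, three of them stable
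\cite[theorem 5.2]{GS}, and the instability of de Sitter spacetime $\dS$
\cite[theorem 5.3]{GS} (see also \cite[theorem 4.5]{MS}). The proof, the only one
we know of, has three ingredients. Causal mappings are constructed with the help
of the Segre classification of causal tensors. The types are distinguished by
arrival time functions and the particle horizons of inextendible curves. Finally,
$\dS$ is distinguished from its neighbours by further properties of inextendible
curves, chosen differently for $n=2$ and $n>2$.

Our purpose is to prove both parts without any of these ingredients. The mappings
we need are changes of the time coordinate, and they are checked by one
inequality. All the obstructions come from asking whether {\em two events} have a
common future or past, which in a product spacetime amounts to asking whether two
metric balls meet. For $\dS$ this gives more than instability: its causal
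structure contains only its conformal class. Thus any widening of the cones,
however small its size and support, changes the causal structure.

The elementary tools are not new. Changes of the time coordinate and the
comparison of cones used for stability are taken from \cite{CAUSAL,GS}. The
closest precedents for our obstruction are the conditions $V=I^-(I^+(p))$ and
$V=J^-(J^+(\gamma))$ of \cite[example 4.1, remark 5.4]{GS}. That antipodal events
of $\dS$ have neither a common future nor a common past goes back to
Schr\"odinger \cite{SCH}; see \cite[section 3.1]{PSV}. We have not found the
resulting rigidity of causal mappings in the literature. A different conformal
characterization of $\dS$, by the refocusing of light rays in conformally
stationary spacetimes, is given in \cite{SSW}.

The plan is the following. Section \ref{s2} fixes the notation and contains two
lemmas on products. The classification, with its ordering and stability
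statements, is theorem \ref{tclass} in section \ref{s3}. There we also correct
one point of the original statement: the fourth model is written in \cite{GS}
with a round fibre, and example \ref{ex} shows that this is not possible for all
fibre metrics. Section \ref{s4}, which depends only on section \ref{s2}, proves
the rigidity and instability of $\dS$ (theorems \ref{trigid} and
\ref{tunstable}). No result of \cite{GS} is used.

\section{Essentials of causal mappings and separated events}\label{s2}

\subsection{Basic framework}

Spacetimes are smooth, connected, time-oriented, of dimension $n\geq2$ and of
signature $(+,-,\dots,-)$. We write $\ll$ and $\leq$ for the chronological and
causal relations (the latter includes equality), and $I^\pm(p)$ for the
chronological future and past of $p$.

\begin{definition}[\cite{CAUSAL}]
A diffeomorphism $\Phi:V\to V'$ is a causal mapping if $\Phi_*$ takes
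future-directed causal vectors to future-directed causal vectors. We write
$V\prec V'$ if one exists, and $V\sim V'$ (isocausality) if $V\prec V'\prec V$.
\end{definition}

Causal mappings can be composed. They preserve $\leq$, and also $\ll$, because
the linear isomorphism $\Phi_*$ takes the interior of a cone into the interior of
the other. A causal mapping is conformal exactly when its inverse is causal,
since a Lorentzian scalar product is determined by its causal cone up to a
positive factor.

The causal structure of $(V,\G)$ is {\em $C^r$-stable} if all the metrics in some
neighbourhood of $\G$ in the Whitney $C^r$ topology are isocausal to $\G$. Here
nearby metrics are time-oriented by a common timelike vector field.

\begin{definition}
Two events are future separated, $p\perp^+q$, if $I^+(p)\cap I^+(q)=\varnothing$.
They are past separated, $p\perp^-q$, if $I^-(p)\cap I^-(q)=\varnothing$.
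\end{definition}

A causal mapping $\Phi$ takes any event in the common future (past) of $p$ and
$q$ to one in the common future (past) of their images. Therefore
\begin{equation}\label{pull}
\Phi(p)\perp^\pm\Phi(q)\quad\Longrightarrow\quad p\perp^\pm q .
\end{equation}

\subsection{Product spacetimes}

Let $(S,\h)$ be a connected Riemannian $(n-1)$-manifold with distance $d$, and
let $J=\oi{a,b}$, where $-\infty\leq a<b\leq\infty$. We put
$$
P(J,\h)=(J\times S,\ dt^2-\h),
$$
with $\partial_t$ future-directed. A nonzero vector $(\mu,\vv)$ is
future-directed causal if and only if $|\vv|_{\h}\leq\mu$.

\begin{lemma}\label{lmap}
Let $l:J\to\tilde J$ be a diffeomorphism and $c>0$ a constant. If $l'\geq c$ and
$\tilde\h\leq c^2\h$, then $(t,x)\mapsto(l(t),x)$ is a causal mapping from
$P(J,\h)$ to $P(\tilde J,\tilde\h)$.
\end{lemma}

\begin{proof}
If $|\vv|_{\h}\leq\mu$, then $|\vv|_{\tilde\h}\leq c\mu\leq l'\mu$.
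\end{proof}

Assume now that $S$ is compact, and let $p=(s,x)$ and $q=(t,y)$ be events of
$P(J,\h)$. Then
\begin{equation}\label{order}
p\ll q\iff d(x,y)<t-s,\qquad\quad p\leq q\iff d(x,y)\leq t-s .
\end{equation}
Indeed, the projection on $S$ of a causal curve from $p$ to $q$ has length at
most $t-s$, and less if the curve is timelike. For the converses, follow a
minimizing geodesic from $x$ to $y$ at constant speed.

\begin{lemma}\label{lsep}
In $P(J,\h)$, with $S$ compact,
$$
p\perp^+q\iff d(x,y)\geq 2b-s-t,\qquad\quad
p\perp^-q\iff d(x,y)\geq s+t-2a .
$$
\end{lemma}

\begin{proof}
By (\ref{order}), $I^+(p)$ meets the line $J\times\{z\}$ if and only if
$d(x,z)<b-s$, and then it contains a final segment of that line. So $I^+(p)$ and
$I^+(q)$ meet if and only if the open balls $B(x,b-s)$ and $B(y,b-t)$ do. As $x$
and $y$ are joined by a minimizing geodesic, this happens exactly when $d(x,y)$
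is less than the sum of the radii. The second statement is the time dual.
\end{proof}

\section{Causal structures in spatially closed GRW spacetimes}\label{s3}

\subsection{Classification and stability}

A GRW spacetime is a manifold $V=I\times S$, with $I$ an open interval, endowed
with a metric $\G=d\tau^2-f(\tau)^2\h$, where $f>0$. It is {\em spatially closed}
if $S$ is compact. In the conformal time $t=\int d\tau/f$ one has
$\G=f^2(dt^2-\h)$. Hence $V$ is conformal to $P(J,\h)$, where $J$ is the range
of $t$.

\begin{theorem}\label{tclass}
Let $V$ be a spatially closed GRW spacetime with fibre $(S,\h)$, and fix any
Riemannian metric $\h_0$ on $S$. Among the following four types of products,
exactly one contains a spacetime isocausal to $V$:
\begin{enumerate}
\item $P(\R,\h_0)$,
\item $P(\oi{0,\infty},\h_0)$,
\item $P(\oi{-\infty,0},\h_0)$,
\item $P(\oi{0,L},\h)$, with $0<L<\infty$.
\end{enumerate}
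The types are ordered by
$$
\mathrm{(iv)}\prec\mathrm{(ii)}\prec\mathrm{(i)},\qquad
\mathrm{(iv)}\prec\mathrm{(iii)}\prec\mathrm{(i)},
$$
and the only relations $\prec$ between different types are those implied by
these. If $V$ is of type {\rm(i)}, {\rm(ii)} or {\rm(iii)}, its causal structure
is $C^r$-stable among all the Lorentzian metrics on $I\times S$, for
$r=0,1,\dots,\infty$.
\end{theorem}

\begin{proof}
{\em Existence.} After a translation of $t$, the range $J$ is one of the four
intervals listed. In case (iv) nothing more is needed. The other three intervals
are invariant under dilations. By compactness, $c^{-2}\h\leq\h_0\leq c^2\h$ for
some $c$, and lemma \ref{lmap} with $l(t)=ct$, applied in both directions, gives
$P(J,\h)\sim P(J,\h_0)$. So the fibre metric is irrelevant in these three cases.

{\em Uniqueness.} By lemma \ref{lsep}, $P(\oi{a,b},\h)$ contains a future
separated pair if and only if $b<\infty$ (for $b$ finite, take $x\neq y$ and
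$s=t$ close to $b$). Dually, it contains a past separated pair if and only if
$a>-\infty$. Causal mappings are onto, so by (\ref{pull}) an end of the interval
which is finite in the target is also finite in the source. This excludes every
relation between different types other than those stated. In particular,
different types are never isocausal.

{\em Ordering.} If $b<\infty$, the function $l(t)=t+1/(b-t)$ has $l'>1$. It maps
$\oi{a,b}$ onto an interval whose upper end is infinite and whose lower end is
finite exactly when $a$ is. Lemma \ref{lmap} then gives (iv)\,$\prec$\,(ii) and
(iii)\,$\prec$\,(i). The other two relations are their time duals.

{\em Stability.} Let $J$ be invariant under dilations and fix $c>1$. Put
$\G_-=dt^2-c^2\h$ and $\G_+=dt^2-c^{-2}\h$. Let $\cal U$ be the set of Lorentzian
metrics $\G'$ such that $\G_-$-causal vectors are $\G'$-timelike and $\G'$-causal
vectors are $\G_+$-timelike. It contains $\G$. At each point it is defined by
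strict inequalities on compact sets of directions, so it is open in the Whitney
$C^0$ topology, and hence in all the finer $C^r$ topologies. For $\G'\in\cal U$,
time-oriented by $\partial_t$, the identity map gives
$\G_-\prec\G'\prec\G_+$. Dilations of $t$ show that both $\G_-$ and $\G_+$ are
conformal to $P(J,\h)$. Thus $\G'\sim\G$.
\end{proof}

\begin{remark}
The setting of \cite[theorem 5.2]{GS} is $S=\SSS^{n-1}$, with $\h_0=d\Omega^2$
the unit round metric. Then (i) is the Einstein static universe, and (ii) and
(iii) are conformal to $d\tau^2-e^{2\alpha\tau}d\Omega^2$, $\tau\in\R$, with
$\alpha<0$ and $\alpha>0$ respectively. If $\h$ is round, as it always is for
$n=2$, a dilation of $t$ lets us take $\h=d\Omega^2$ in (iv) as well.
\end{remark}

\begin{remark}
The stability argument does not use the compactness of $S$. For $J=\R$ and
Euclidean $(S,\h)$ it shows that every metric whose cones lie between those of
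$\G_-$ and $\G_+$, for some $c$, is isocausal to Minkowski spacetime. This is the
stability theorem \cite[theorem 2.2]{GS}, with the argument given there.
\end{remark}

\subsection{The fibre metric in the fourth type}

The next example is not needed for the proofs. It explains why $\h$, and not
$\h_0$, appears in (iv).

\begin{example}\label{ex}
Consider the following properties of a spacetime:
\begin{itemize}
\item[(A)] no pair of events is both future and past separated;
\item[(B)] some event is not future separated from any event.
\end{itemize}
By (\ref{pull}), each of them passes from $V$ to $V'$ when $V\prec V'$, so both
are invariants of isocausality. We compute them in $P(\oi{0,L},\h)$ by lemma
\ref{lsep}. A pair violates (A) when $d(x,y)\geq\max\{2L-s-t,\,s+t\}$, and the
least value of the right-hand side is $L$. An event $(s,x)$ has the property in
(B) when $\max_yd(x,y)\leq L-s$. Writing $\mathrm{rad}\,S=\min_x\max_yd(x,y)$, we
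obtain
$$
\mathrm{(A)}\iff L>\mathrm{diam}\,S,\qquad\quad
\mathrm{(B)}\iff L>\mathrm{rad}\,S .
$$
For a round sphere the radius equals the diameter, so (A) and (B) are equivalent.

Now let $n\geq3$, and let $(S,\h)$ be the ellipsoid
$x_1^2/25+x_2^2+\dots+x_n^2=1$ in $\R^n$. Its poles are at distance at least
$10$. From a point of the equator $x_1=0$, any point is reached by an equatorial
arc of length at most $\pi$, followed by a meridian arc of length at most $5+1$.
So $\mathrm{rad}\,S<10\leq\mathrm{diam}\,S$, and $P(\oi{0,10},\h)$ satisfies (B)
but not (A). This GRW spacetime is of type (iv) and its fibre is diffeomorphic to
a sphere, but it is not isocausal to $P(\oi{0,L},d\Omega^2)$ for any $L$.
\end{example}

\section{De Sitter spacetime}\label{s4}

\subsection{Rigidity of causal mappings}

De Sitter spacetime $\dS$ is $\R\times\SSS^{n-1}$ with the metric
$\G=d\tau^2-\cosh^2\!\tau\,d\Omega^2$. Its conformal time is
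$t=\arctan(\sinh\tau)$, so for causal purposes we identify it with
$P(\oi{-\pi/2,\pi/2},d\Omega^2)$. The {\em antipode} of $q=(t,y)$ is
$-q=(-t,-y)$. Since $d(x,y)=\pi-d(x,-y)$, the two conditions of lemma \ref{lsep}
become $d(x,-y)\leq s+t$ and $d(x,-y)\leq-s-t$. By (\ref{order}), this says that
\begin{equation}\label{anti}
p\perp^+q\iff -q\leq p,\qquad\quad p\perp^-q\iff p\leq-q .
\end{equation}
In particular, two events are both future and past separated if and only if they
are antipodal.

\begin{theorem}\label{trigid}
Every causal mapping $\Phi:\dS\to\dS$ is conformal.
\end{theorem}

\begin{proof}
Given $p$, choose $p'$ with $\Phi(p')=-\Phi(p)$. The images of $p$ and $p'$ are
both future and past separated. By (\ref{pull}) so are $p$ and $p'$, whence
$p'=-p$. Thus $\Phi(-p)=-\Phi(p)$ for all $p$, and (\ref{anti}) and (\ref{pull})
give
$$
\Phi(p)\leq\Phi(q)\ \Longrightarrow\ \Phi(q)\perp^+\Phi(-p)
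\ \Longrightarrow\ q\perp^+(-p)\ \Longrightarrow\ p\leq q .
$$
So $\Phi^{-1}$ preserves $\leq$. Now let $\uu$ be a future-directed causal
vector, and let $(t(\lambda),x(\lambda))$ be the image under $\Phi^{-1}$ of a
smooth causal curve with initial velocity $\uu$. By (\ref{order}),
$d(x(0),x(\lambda))\leq t(\lambda)-t(0)$ for $\lambda>0$. Dividing by $\lambda$
and letting $\lambda\to0$, we get $|x'(0)|\leq t'(0)$. Hence $\Phi^{-1}$ is a
causal mapping, and $\Phi$ is conformal.
\end{proof}

In the language of \cite{SYM}, $\dS$ has no proper causal symmetries.

\begin{corollary}\label{crigid}
If $V\sim\dS$, then every causal mapping $\Phi:\dS\to V$ is conformal. In
particular, $V$ is conformal to $\dS$.
\end{corollary}

\begin{proof}
Take a causal mapping $\Psi:V\to\dS$. By theorem \ref{trigid},
$(\Psi\circ\Phi)^{-1}$ is causal, and hence so is
$\Phi^{-1}=(\Psi\circ\Phi)^{-1}\circ\Psi$.
\end{proof}

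\subsection{Instability}

\begin{theorem}\label{tunstable}
For each $r=0,1,\dots,\infty$, every Whitney $C^r$ neighbourhood of the de Sitter
metric contains a metric which is not isocausal to it. This metric can be chosen
equal to the de Sitter metric outside any prescribed nonempty open set.
\end{theorem}

\begin{proof}
Let $\chi\geq0$ be a smooth function, not identically zero, with compact support
in the given open set. For $\varepsilon>0$ consider the Lorentzian metric
$$
\G_\varepsilon=\G+\varepsilon\chi\,d\tau^2 .
$$
Its cones contain those of $\G$, and they are strictly wider where $\chi>0$. So
the identity is a causal mapping from $\G$ to $\G_\varepsilon$ which is not
conformal, and $\G_\varepsilon\not\sim\G$ by corollary \ref{crigid}. Finally,
$\G_\varepsilon-\G$ is $\varepsilon$ times a fixed tensor field with compact
support, so $\G_\varepsilon\to\G$ in every Whitney topology as $\varepsilon\to0$.
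\end{proof}

\begin{remark}
Since $\SSS^{n-1}$ is compact, one may instead take $\chi$ to be a bump function
of $\tau$ alone. Then $\G_\varepsilon$ is a GRW metric after a change of the time
coordinate, so the instability already occurs within the GRW family, as in
\cite{GS}. It also follows that type (iv) comprises more than one causal
structure.
\end{remark}

\end{document}
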